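\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\surf}{\mathbb{S}}
\newcommand{\ocp}{\operatorname{ocp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Left}{\operatorname{left}}

\title[Stable sets and integer programs on surfaces]{Stable sets and integer programs on surfaces: a nearly optimal fixed-parameter algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
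Let $G$ be embedded in a surface of Euler genus $g$, orientable or not. Suppose that $G$ has at most $k$ node-disjoint odd cycles, or merely at most $k$ node-disjoint odd faces. We find a maximum-weight stable set of $G$ in time $\kappa^{O(\kappa)}$ times a polynomial of fixed degree, where $\kappa=g+k+2$. Under the Exponential Time Hypothesis, this is optimal up to a logarithmic factor in the exponent.

The same bound holds for integer programs with two entries $\pm1$ per row, and for minimum-cost homologous integer circulations. The programs remain fixed-parameter tractable when a few arbitrary columns are added. Hence totally $\Delta$-modular programs with two nonzeros per row are fixed-parameter tractable in $\Delta$ and the genus.

The main tool is a homology basis, made of loops that are cheap to traverse in both directions, which the optimal solution crosses only a few times.
\end{abstract}

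\maketitle

\section{Introduction}

For a graph $G$, let $\ocp(G)$ be the largest size of a family of pairwise node-disjoint odd cycles. The largest subdeterminant of the incidence matrix of $G$ is $2^{\ocp(G)}$~\cite{GKS}. This makes the stable set problem with bounded $\ocp$ a test case for integer programming with bounded subdeterminants.

Artmann, Weismantel and Zenklusen~\cite{AWZ} settled the case $\ocp(G)\le1$. Conforti, Fiorini, Huynh, Joret and Weltge~\cite{CFHJW} gave a polynomial-time algorithm when both $\ocp(G)$ and the Euler genus are fixed. They reduced the problem to finding a cheapest circulation in one particular homology class, and Morell, Seidel and Weltge~\cite{MSW} later handled arbitrary classes. Fiorini, Joret, Weltge and Yuditsky~\cite{FJWY} removed the assumption on the genus, and Choi et al.~\cite{Choi} extended their result to bounded OCP-treewidth. Recently, Fiorini, Kober and McFarland~\cite{FKM} kept the surface but bounded only the number of node-disjoint odd \emph{faces}.

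In these algorithms the degree of the polynomial grows with the parameters. For instance, the circulation step of~\cite{CFHJW} takes time $n^{O(g^2)}$. Whether this can be avoided is asked in~\cite{CFHJW,FJWY,Choi,FKM}. In particular, it is conjectured in~\cite{FKM} that time $f(g)n^{O(1)}$ suffices for stable sets in even-faced embeddings, and also for homologous circulations. That paper reports that Barish has claimed a proof of the first conjecture in a Lean repository, without a write-up. We have not examined this formalization and do not know which $f$ it gives, so we claim no priority for the bare existence of such an algorithm. Our contributions are an explicit, nearly optimal bound and an extension to a wider class of integer programs.

Throughout, $L$ is the encoding length of the input and $\kappa:=g+k+2$. All algorithms are deterministic.

\begin{thm}\label{thm:main}
Let $G$ be a node-weighted graph, given with an embedding of Euler genus at most $g$ that has no $k+1$ node-disjoint odd faces. A maximum-weight stable set of $G$ can be found in time $\kappa^{O(\kappa)}L^{O(1)}$. In particular, this holds if $\ocp(G)\le k$.
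\end{thm}

The last sentence holds because the boundary of an odd face contains an odd cycle. The running time is polynomial up to $g+k=O(\log L/\log\log L)$. On the other hand, under the Exponential Time Hypothesis the stable set problem on graphs with $m$ edges has no $2^{o(m)}$ algorithm~\cite{IPZ}. As $g$ and $\ocp(G)$ are at most $m$, time $2^{o(\kappa)}L^{O(1)}$ is then impossible.

Theorem~\ref{thm:main} is a special case of a result on integer programs. If a matrix $A$ has at most two nonzeros per row, let $G(A)$ be the graph with a node for each column and an edge for each row with two nonzeros. For $A$ with entries in $\{0,\pm1\}$, call an edge \emph{odd} if its two entries are equal. A walk is \emph{odd} if it traverses odd edges an odd number of times, and a face is \emph{odd} if its boundary walk is.

\begin{thm}\label{thm:ip}
Let $A\in\{0,\pm1\}^{m\times n}$ have at most two nonzeros per row. Suppose $G(A)$ is given with an embedding of Euler genus at most $g$ that has no $k+1$ node-disjoint odd faces. For arbitrary $B\in\Z^{m\times p}$, $b\in\Z^m$ and rational $w,w'$, the program
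\[
\max\{w^\intercal x+w'^\intercal x' \mid Ax+Bx'\le b,\ x\in\Z^n,\ x'\in\Z^p\}
\]
can be solved
\begin{enumerate}[(i)]
\item in time $\kappa^{O(\kappa)}L^{O(1)}$ if $p=0$;
\item in time $f(\kappa+p)L^{O(1)}$ in general, for a computable function $f$.
\end{enumerate}
\end{thm}

The variables $x'$ may have exponentially large ranges, so part~(ii) does not follow from part~(i) by enumeration. Each part has a consequence for a question from the literature.

\begin{cor}\label{cor:circ}
Consider a directed graph cellularly embedded in a surface of Euler genus $g$, with non-negative arc costs. A cheapest non-negative integer circulation that is $\Z$-homologous to a given integer circulation can be found in time $(g+2)^{O(g)}L^{O(1)}$.
\end{cor}

This proves the second conjecture of~\cite{FKM}. It also attains the dependence on $g$ conjectured in~\cite{CFHJW}, though not the factor $n^{3/2}$ conjectured there.

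\begin{cor}\label{cor:delta}
Integer programs whose constraint matrix $A$ is totally $\Delta$-modular and has at most two nonzeros per row are fixed-parameter tractable in $\Delta$ plus the Euler genus of $G(A)$.
\end{cor}

This answers a question of~\cite{FJWY} in the case of bounded genus. We do not settle whether the genus can be dropped from the parameter, here or in Theorem~\ref{thm:main}.

Several ingredients are borrowed. Viewing slack vectors as circulations is due to~\cite{CFHJW}. Passing to a cover and removing odd faces with handles are from~\cite{FKM}, and the rounding step is from~\cite{FJWY}. Bounding the crossings of an optimum with shortest paths is the approach of Chambers, Erickson, Fox and Nayyeri~\cite{CEFN} to undirected cuts. Their exchange argument reverses paths, which asymmetric costs do not allow. Our remedy is to exchange two oppositely directed pieces of the solution at once, against a loop traversed in both directions.

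\subsection*{Organization of the paper}
Section~\ref{sec:basics} collects background, and Section~\ref{sec:overview} outlines the algorithm. Its steps are carried out in Sections~\ref{sec:standard}--\ref{sec:solve}. They prove Theorem~\ref{thm:ip}(i) and Corollary~\ref{cor:circ}, except for a crossing bound that is proved in Section~\ref{sec:crossing}. Section~\ref{sec:columns} proves Theorem~\ref{thm:ip}(ii) and Corollary~\ref{cor:delta}.

\section{Basics on surfaces and integer programs}\label{sec:basics}

Graphs may have parallel edges but no loops. We refer to~\cite{MT} for embeddings. By an \emph{embedding} we mean a cellular embedding of each connected component, and the bounds $g$ and $k$ apply to each component. Any drawing without crossings in a surface of Euler genus $g$ induces such embeddings, of Euler genus at most $g$.

Let $\surf$ be a closed surface of Euler genus $g$. A simple $n$-node graph drawn in $\surf$ has at most $3(n+g)$ edges, and at most $2(n+g)$ if it is bipartite. The space $H_1(\surf;\Z_2)$ has dimension $g$. If $\surf$ is orientable, then $H_1(\surf;\Z)\cong\Z^g$, and the algebraic intersection number $\langle\cdot,\cdot\rangle$ is a non-degenerate bilinear form on it.

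We use the \emph{bigon criterion}~\cite[Section 1.2]{FM} in the following form. In a compact orientable surface with boundary, take disjoint simple closed curves and a simple arc with both ends on the boundary. Suppose the arc has the fewest crossings with the curves among all arcs isotopic to it with fixed ends. Then, in the universal cover, a lift of the arc meets each lift of a curve at most once.

Finally, we need the following result~\cite{Lenstra,Kannan}; see also~\cite{Dadush}.

\begin{thm}\label{thm:milp}
A mixed-integer linear program with $d$ integer variables and any number of continuous variables can be solved in time $(d+2)^{O(d)}$ times a polynomial in its encoding length.
\end{thm}

\section{Algorithm overview}\label{sec:overview}

We start from the program of Theorem~\ref{thm:ip}(i). Components can be treated separately and single nodes are trivial, so let $G(A)$ be connected with at least one edge.

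\begin{prob}\label{prob:ip}
Solve $\max\{w^\intercal x\mid Ax\le b,\ x\in\Z^n\}$.
\end{prob}

\begin{defn}
A matrix $A\in\{0,\pm1\}^{E\times V}$ satisfies the \emph{standard assumptions} if every row has exactly two nonzeros, and $G=G(A)=(V,E)$ is connected and embedded in a surface $\surf$ of Euler genus at most $g$, where $g\ge1$, so that all faces are even triangles.
\end{defn}

Write $\sigma(z):=-\frac12Az$. Given costs $c^+,c^-\in\Z_{\ge0}^E$, the cost of $y\in\Z^E$ is
\[
c(y):=\sum_{e\in E}\bigl(c^+(e)\max\{y(e),0\}+c^-(e)\max\{-y(e),0\}\bigr).
\]

\begin{prob}\label{prob:sign}
Given $A$ satisfying the standard assumptions and costs $c^+,c^-$, find $z\in\{\pm1\}^V$ minimizing $c(\sigma(z))$.
\end{prob}

Section~\ref{sec:standard} reduces Problem~\ref{prob:ip} to $2^{O(k)}$ instances of Problem~\ref{prob:sign}, of Euler genus at most $2g+25k$. It will then remain to solve Problem~\ref{prob:sign} in time $(g+1)^{O(g)}L^{O(1)}$.

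The following fact is used repeatedly. If $z$ has odd integer entries, then
\begin{equation}\label{eq:trunc}
\sigma(\sgn z)(e)\text{ lies between $0$ and }\sigma(z)(e)\text{, for every edge }e.
\end{equation}
Indeed, $\sgn s-\sgn t$ lies between $0$ and $s-t$ for all odd integers $s,t$. So Problem~\ref{prob:sign} amounts to minimizing $c$ over the coset
\[
Y:=\sigma(\mathbf 1)+\Lambda,\qquad\text{where }\Lambda:=A\Z^V .
\]

In Section~\ref{sec:cycles} the optimum is split into disjoint cycles of the dual graph. Once the class of a cycle in $\Z^E/\Lambda$ is known, that cycle can be optimized separately from the others. The difficulty is that there are too many classes to try. Section~\ref{sec:trips} provides loops that the optimum crosses only $O(g^2)$ times, which leaves $(g+1)^{O(g)}$ classes. In Section~\ref{sec:solve} these are combined by a shortest path computation.

\section{Reaching the standard assumptions}\label{sec:standard}

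If the linear relaxation of Problem~\ref{prob:ip} is infeasible, we stop. If it is unbounded, it suffices to decide feasibility, so we set $w:=0$. Thus we may compute an optimal solution $x^*$ of the relaxation and an optimal dual solution $\lambda$. We can take $x^*$ half-integral~\cite{HMNT}.

Let $V'$ be the set of fractional coordinates of $x^*$. Let $E'$ be the set of rows that are tight at $x^*$ and have two nonzeros in $V'$. The next lemma is essentially in~\cite{FJWY}.

\begin{lem}\label{lem:round}
If Problem~\ref{prob:ip} is feasible, it has an optimal solution $x^*+z/2$ with $z\in\{\pm1\}$ on $V'$ and $z=0$ elsewhere. A point of this form is feasible if and only if $\sigma(z)\ge0$ on $E'$, and its value is $w^\intercal x^*-\sum_{e\in E'}\lambda(e)\sigma(z)(e)$.
\end{lem}

\begin{proof}
At $x^*$, a row with exactly one variable in $V'$ has slack at least $1/2$. A row outside $E'$ with two variables in $V'$ has slack at least $1$. Hence all rows outside $E'$ hold at $x^*+z/2$, and those that were tight stay tight. A row $e\in E'$ has slack $\sigma(z)(e)$. The value of any point is $w^\intercal x^*$ minus the $\lambda$-weighted sum of its slacks, and $\lambda$ is supported on rows tight at $x^*$. This gives the second statement.

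Given an integer feasible $x$, let $z:=\sgn(x-x^*)$ on $V'$. By~\eqref{eq:trunc}, the point $x^*+z/2$ is feasible and at least as good as $x$.
\end{proof}

We also need to hit the odd faces. The following argument is in the spirit of~\cite{STV}.

\begin{lem}\label{lem:hit}
In polynomial time we can find a set $X$ of at most $25k$ nodes that meets all but at most $g$ of the odd faces.
\end{lem}

\begin{proof}
Start with $X=\emptyset$. Let $\mathcal F$ be the set of odd faces missed by $X$, and suppose $t:=|\mathcal F|>g$. For each node, consider the set of faces of $\mathcal F$ incident with it. Let $R$ contain one node for each inclusion-maximal set of this kind. The simple bipartite incidence graph between $R$ and $\mathcal F$ can be drawn in the surface.

At most $t$ nodes of $R$ have degree $1$. Those of degree $2$ form the edges of a simple graph on $\mathcal F$, so there are at most $3(t+g)$ of them. If $m_3$ edges are incident with the other nodes of $R$, then $m_3\le2(t+m_3/3+g)$, so $m_3\le6(t+g)$. In total there are at most $t+12(t+g)\le25t$ edges.

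Hence some $F\in\mathcal F$ has at most $25$ neighbors in $R$. By the choice of $R$, they meet every face of $\mathcal F$ that shares a node with $F$. Add them to $X$ and repeat. The faces $F$ selected in this way are node-disjoint, so there are at most $k$ rounds.
\end{proof}

We now modify the instance in four steps.

\begin{ass}
Every variable has bounds that allow at most two values.
\end{ass}

This is justified by Lemma~\ref{lem:round}. From now on we may add \emph{dummy edges}: rows with two entries $\pm1$ whose right-hand side is so large that they are redundant for any choice of signs. New nodes are variables fixed to $0$. $\diamond$

\begin{ass}
At most $25k+g$ faces are odd.
\end{ass}

Enumerate the at most $2^{25k}$ assignments to the set $X$ of Lemma~\ref{lem:hit}. Each row containing a variable of $X$ becomes a bound, and we keep its edge as a dummy edge. Changing one sign of a dummy edge changes the parities of the faces on its two sides.

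Take a spanning forest of the graph formed by the duals of the dummy edges. Working from the leaves, choose signs so that each tree contains at most one odd face. All faces around a node of $X$ lie in one tree, so at most $|X|+g$ odd faces remain. $\diamond$

\begin{ass}
All faces are even.
\end{ass}

The number of odd faces is even, since facial walks traverse each edge twice in total. Pair them up, and join each pair by a path of two dummy edges through a new handle. The two faces merge into one even face. The Euler genus is now at most $2g+25k$. $\diamond$

\begin{ass}
All faces are even triangles.
\end{ass}

Put a new node in each face and join it to all corners by dummy edges. As the face is even, their parities can be chosen one after another so that every triangle is even. $\diamond$

Finally, apply Lemma~\ref{lem:round} to the new program, and discard the rows with fewer than two nonzeros. Put $c^+(e):=\lambda(e)$ and $c^-(e):=1+\sum_{e'\in E'}\lambda(e')$ for $e\in E'$, and $c^\pm(e):=0$ otherwise. Scale these costs to integers. An optimal solution $z$ of Problem~\ref{prob:sign}, restricted to $V'$, either solves the program or shows that it is infeasible.

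\section{From sign vectors to directed cycles}\label{sec:cycles}

Consider an instance of Problem~\ref{prob:sign}. Multiply its $2|E|$ costs by $2^{2|E|}$, and add to them the numbers $2^0,\dots,2^{2|E|-1}$. This creates no new optimal solutions. All costs become positive, and distinct vectors in $\{0,\pm1\}^E$ get distinct costs. By~\eqref{eq:trunc}, $c$ now has a \emph{unique} minimizer $y^*$ over $Y$, and $y^*=\sigma(z^*)$ for some $z^*\in\{\pm1\}^V$.

Call $e$ \emph{cut} if $y^*(e)\ne0$. An even triangle has zero or two cut edges. So the cut edges are dual to node-disjoint cycles $C_1,\dots,C_r$ of the dual graph.

\begin{lem}\label{lem:few}
We have $r\le2g$.
\end{lem}

\begin{proof}
Assume $r\ge1$, and let the cycles divide $\surf$ into $t$ regions. Each region lies on both sides of some cycle. Otherwise, negating $z^*$ in that region would set some nonzero entries of $y^*$ to zero and change nothing else.

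A set of these cycles is null-homologous over $\Z_2$ exactly when it bounds a union of regions. Such sets form a space of dimension $t-1$, so $r\le g+t-1$. A cycle with the same region on both sides belongs to no such set. Thus there are $t$ independent cycles, and $t\le g$.
\end{proof}

Since all faces are even, the parity of closed walks defines a homomorphism $\pi_1(\surf)\to\Z_2$. Sidedness defines another one. Let $\hat\surf$ be the connected cover given by their common kernel, and let $\hat G$ be the lift of $G$. The deck group is a subgroup of $\Z_2^2$. The surface $\hat\surf$ is orientable, of Euler genus $d\le4g$, and we fix an orientation.

All closed walks of $\hat G$ are even. So there are signs $s(\hat v)\in\{\pm1\}$ that differ exactly along the odd edges. For an edge $\hat e$ over $e$, the product $A_{e,v}s(\hat v)$ equals $+1$ at one end, its \emph{tail}, and $-1$ at the other, its \emph{head}. Setting $\hat z(\hat v):=s(\hat v)z(v)$, we get
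\begin{equation}\label{eq:lift}
\sigma(z)(e)=\tfrac12\bigl(\hat z(\text{head of }\hat e)-\hat z(\text{tail of }\hat e)\bigr).
\end{equation}

Let $D$ be the dual graph of $\hat G$, with every edge replaced by two opposite arcs. The arc crossing $\hat e$ with the head on its left has cost $c^+(e)$ and \emph{projection} $\chi^e\in\Z^E$. The opposite arc has cost $c^-(e)$ and projection $-\chi^e$. Extend the cost $c$ and the projection $\pi$ linearly to walks and flows. For $y\in\Z^E$ and every non-negative integer flow $x$,
\begin{equation}\label{eq:sub}
c(y+\pi(x))\le c(y)+c(x).
\end{equation}
The cycle of $D$ around a node $\hat v$ projects to plus or minus column $v$ of $A$. Hence
\begin{equation}\label{eq:null}
\pi(x)\in\Lambda\quad\text{for every null-homologous integer $1$-cycle $x$},
\end{equation}
and $\pi$ induces a homomorphism $\pi_*\colon H_1(\hat\surf;\Z)\to\Z^E/\Lambda$.

For each lift of a cut edge, select the arc that has the end with $\hat z^*=1$ on its left. The selected arcs form a family $\mathcal C$ of node-disjoint directed cycles, which covers $C_1,\dots,C_r$. By~\eqref{eq:lift}, an arc of $\mathcal C$ over $e$ has projection $y^*(e)\chi^e$, and its cost is the contribution of $e$ to $c(y^*)$.

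\section{Cheapest round trips}\label{sec:trips}

Assume $d>0$, and hence $d\ge2$; otherwise this section is not needed. Remove from $\hat\surf$ a small open disk inside a face of $D$, and call the result $\Sigma$. Join a point $o\in\partial\Sigma$ to a node $f_0$ of that face by an edge of cost zero in both directions.

Contract this edge and a spanning tree of $D$ to $o$. Then delete the edges dual to a spanning tree of the faces. There remain $d$ loops at $o$, which freely generate $\Gamma:=\pi_1(\Sigma,o)$. They correspond to cycles $\beta_1,\dots,\beta_d$ of $D$ that form a basis of $H_1(\hat\surf;\Z)$. Each deleted edge is a chord of the single remaining face. So we can label each arc by a word of length at most $2d$ such that the label of a closed walk at $f_0$ is its class in $\Gamma$. Let $|\alpha|$ be the length of the reduced word for $\alpha\in\Gamma$.

\begin{defn}
For $\alpha\in\Gamma$, the \emph{round-trip cost} $\rt(\alpha)$ is the least cost of a closed walk at $f_0$ in class $\alpha$, plus the least cost of one in class $\alpha^{-1}$. For a nonzero homomorphism $\xi\colon\Gamma\to\Z_2$, an element $\alpha$ is \emph{$\xi$-cheapest} if it minimizes $(\rt(\alpha),|\alpha|)$ lexicographically subject to $\xi(\alpha)=1$.
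\end{defn}

The two walks may run far apart. They can still be optimized together, by a weighted form of Benois' construction for rational subsets of free groups~\cite{Benois}.

\begin{lem}\label{lem:compute}
A $\xi$-cheapest element can be computed in polynomial time.
\end{lem}

\begin{proof}
Subdivide the arcs so that each label has at most one letter. Let $\delta(u,v)$ be the least cost of a $u$--$v$ walk whose label reduces to the empty word. Such walks are built from empty walks and unlabeled arcs by concatenation, and by enclosing a walk between two arcs with inverse labels. So Knuth's generalization of Dijkstra's algorithm~\cite{Knuth} computes $\delta$ in polynomial time.

Let $\delta_x(u,v)$ be the least cost of a $u$--$v$ walk whose label reduces to the letter $x$. It is the minimum of $\delta(u,u')+c(u'v')+\delta(v',v)$ over the arcs $u'v'$ labeled $x$.

Form a digraph on the triples $(u,u',\varepsilon)$, where $u,u'$ are nodes and $\varepsilon\in\Z_2$. For each letter $x$, add arcs
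\[
(u,u',\varepsilon)\to(v,v',\varepsilon+\xi(x))\quad\text{of length}\quad\delta_x(u,v)+\delta_{x^{-1}}(v',u').
\]
A walk from $(f_0,f_0,0)$ to $(f_0,f_0,1)$ spells a word for some $\alpha$ with $\xi(\alpha)=1$. It has length at least $\rt(\alpha)$ and at least $|\alpha|$ arcs.

Conversely, a walk of $D$ whose label reduces to a reduced word $x_1\cdots x_j$ splits into $j$ walks whose labels reduce to $x_1,\dots,x_j$. So both bounds are attained simultaneously for every such $\alpha$. A shortest path, with ties broken by the number of arcs, therefore gives the answer.
\end{proof}

The following is our structural result. Its proof is deferred to Section~\ref{sec:crossing}.

\begin{thm}\label{thm:cross}
Every $\xi$-cheapest element is represented by a closed curve that crosses the cycles of $\mathcal C$ at most $5000g^2$ times in total.
\end{thm}

\section{Solving Problem~\ref{prob:sign}}\label{sec:solve}

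We first optimize a single piece of the solution. For $u\in\Z^E/\Lambda$, let $\val(u)$ be the least cost of a non-negative integer flow $x$ in $D$ such that $\pi(x)\in u$ and $x$ is a circulation or sends one unit from one node to another.

\begin{lem}\label{lem:val}
We can compute $\val(u)$, and a flow attaining it, in time $(g+1)^{O(g)}$ times a polynomial.
\end{lem}

\begin{proof}
Try all pairs of terminals, possibly equal, and fix a walk $x_0$ between them. Regarded as $1$-chains, the integer flows with these terminals are the vectors
\[
x_0+\sum_{j=1}^d\eta_j\beta_j+\partial t,\qquad \eta\in\Z^d,\ t\in\Z^{V(\hat G)}.
\]
Here $\partial t$ assigns to each edge the value of $t$ at its head minus the value at its tail.

By~\eqref{eq:null}, the condition $\pi(x)\in u$ involves only $\eta$. Its solutions form the empty set or a coset of a sublattice of $\Z^d$, which the Hermite normal form lets us parametrize. For fixed $\eta$, minimizing the cost over $t$ is a linear program with a totally unimodular matrix, as in~\cite{CEN}. So we may let $t$ be real and apply Theorem~\ref{thm:milp} with at most $d$ integer variables.
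\end{proof}

We select loops by de Pina's rule for cycle bases~\cite{dP}. For $j=1,\dots,d$, choose $\xi_j\ne0$ vanishing on $\alpha_1,\dots,\alpha_{j-1}$, and compute a $\xi_j$-cheapest element $\alpha_j$. The homology classes of the $\alpha_j$ are independent modulo $2$, hence over $\mathbb Q$. Define
\begin{align*}
\mathcal H&:=\{\eta\in H_1(\hat\surf;\Z)\mid |\langle\eta,\alpha_j\rangle|\le10^4g^2\text{ for all }j\},\\
\mathcal K&:=\{u\in\Z^E/\Lambda\mid 2u\in\pi_*(\mathcal H)\}.
\end{align*}
A class $\eta$ is determined by its $d$ intersection numbers. So $\mathcal H$ has $(g+1)^{O(g)}$ elements, and we can list them by solving linear systems. As $G$ is connected, $A$ has rank $|V|-1$ modulo $2$. Thus $\Z^E/\Lambda$ has at most one element of order two, and $|\mathcal K|\le2|\mathcal H|$. We list $\mathcal K$ using the Smith normal form of $A$.

\begin{proof}[Proof of Theorem~\ref{thm:ip}(i)]
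Form the digraph on $\mathcal K$ with an arc from $u$ to $u'$, of length $\val(u'-u)$, whenever $u'-u\in\mathcal K$. We claim that it has a walk from $0$ to the class $Y$ of length at most $c(y^*)$.

For each $i\le r$, choose $\hat C_i\in\mathcal C$ over $C_i$. It covers $C_i$ exactly $m_i$ times, where $m_i\in\{1,2\}$ because every deck transformation has order at most two. Let $R_i$ consist of $|C_i|$ consecutive arcs of $\hat C_i$. Then $y^*=\sum_i\pi(R_i)$ and $c(y^*)=\sum_ic(R_i)$. For every $I\subseteq\{1,\dots,r\}$,
\[
2\sum_{i\in I}\pi(R_i)=\pi\Bigl(\sum_{i\in I}\frac2{m_i}\hat C_i\Bigr).
\]
By Theorem~\ref{thm:cross}, the $1$-cycle on the right has its class in $\mathcal H$. So all terms $\pi(R_i)$ and all their partial sums have their classes in $\mathcal K$. This proves the claim.

Now compute a shortest path from $0$ to $Y$, and let $y$ be the sum of the projections of the corresponding flows. Then $y\in Y$, and $c(y)\le c(y^*)$ by~\eqref{eq:sub}. Hence $y=y^*$. Solving $\sigma(z)=y$ in odd integers and taking signs solves Problem~\ref{prob:sign}, in time $(g+1)^{O(g)}L^{O(1)}$. Together with Section~\ref{sec:standard}, this proves the theorem.
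\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circ}]
Double every arc, drawing the two copies side by side with the same cost. This does not change the optimum, and each arc now borders two distinct faces. Orient each face arbitrarily, and let the columns of $A$ be the facial circulations.

We must minimize a linear function of the integer vector $x$ subject to $y_0+Ax\ge0$, where $y_0$ is the given circulation. The graph $G(A)$ is the dual graph. An edge is odd exactly when the orientations of its two faces disagree, and this happens an even number of times around each node. So Theorem~\ref{thm:ip}(i) applies with $k=0$.
\end{proof}

\section{A crossing bound for cheapest round trips}\label{sec:crossing}

In this section we prove Theorem~\ref{thm:cross}. Let $\alpha$ be $\xi$-cheapest, and put $\Gamma_0:=\ker\xi$. Let $\Pi$ be the universal cover of $\Sigma$. It is a closed disk with part of its boundary removed, and $\Gamma$ acts freely on it, preserving orientation and costs.

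Let $\tilde D$ be the lift of $D$ together with the edge $of_0$, and fix a lift $\tilde o$ of $o$. Then
\[
\rt(\gamma)=\dist(\tilde o,\gamma\tilde o)+\dist(\gamma\tilde o,\tilde o)\quad\text{for all }\gamma\in\Gamma .
\]
The lifts of the cycles of $\mathcal C$ are called \emph{lines}. They are directed and pairwise node-disjoint. A \emph{translate} is always an image under an element of $\Gamma_0$.

Let $\Sigma_0:=\Pi/\Gamma_0$, a double cover of $\Sigma$. Since $\partial\Sigma$ is null-homologous, $\Sigma_0$ has two boundary circles, and $\alpha$ lifts to a path from one to the other.

\subsection{Finding parallel crossings}

\begin{lem}\label{lem:simple}
The lift of $\alpha$ to $\Sigma_0$ is homotopic, with fixed ends, to a simple arc.
\end{lem}

\begin{proof}
Let $h\in\Gamma_0\setminus\{1\}$. The four points $\tilde o,\alpha\tilde o,h\tilde o,h\alpha\tilde o$ are distinct. Suppose that the first two separate the last two on the boundary circle of the disk.

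Then shortest paths $\tilde o\to\alpha\tilde o$ and $h\tilde o\to h\alpha\tilde o$ share a node, and we can exchange their final parts. The same holds for the return paths. Hence
\[
\rt(h\alpha)+\rt(h^{-1}\alpha)\le2\rt(\alpha).
\]
As $\xi(h^{\pm1}\alpha)=1$, both terms on the left equal $\rt(\alpha)$.

The $d$ generating loops lift to the Cayley tree of $\Gamma$, embedded in $\Pi$ with node set $\Gamma\tilde o$. The tree paths joining the two pairs also share a node. So the reduced word for $\alpha$ factors as $uv$ and as $u'v'$ with $u=hu'$, and then $|u|\ne|u'|$. One of $h\alpha=uv'$ and $h^{-1}\alpha=u'v$ is therefore shorter than $\alpha$, a contradiction.

Now give $\Sigma$ a hyperbolic metric with geodesic boundary. By what we have shown, the translates of the geodesic from $\tilde o$ to $\alpha\tilde o$ are pairwise disjoint. They project to the required arc.
\end{proof}

Among these simple arcs, choose one, $a$, with the fewest crossings with the preimage of $\mathcal C$. Let $N$ be the number of crossings. It suffices to prove $N\le5000g^2$, so assume otherwise.

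Let $\tilde a$ be the lift of $a$ from $\tilde o$ to $\alpha\tilde o$. Its translates are pairwise disjoint, and by the bigon criterion each of them meets each line at most once. Let $\ell_1,\dots,\ell_N$ be the lines crossed by $\tilde a$, in order. They cross $\tilde a$ in alternating directions, since every line has $\hat z^*=1$ on its left.

\begin{lem}\label{lem:window}
There are $h\in\Gamma_0\setminus\{1\}$, an integer $m\ge0$ and an interval $I$ of $96g$ indices such that, for every $i\in I$:
\begin{enumerate}[(i)]
\item $h\ell_{i+m}=\ell_i$;
\item $\tilde a$ and $h\tilde a$ cross $\ell_i$ in the same direction, and no other translate of $\tilde a$ crosses $\ell_i$ in that direction between them.
\end{enumerate}
\end{lem}

\begin{proof}
Shrink the two boundary circles of $\Sigma_0$ to points. This gives a closed surface of Euler characteristic $4-2d$. The arc $a$ and the lifted cycles that meet it form a graph with $N+2$ nodes and $2N+1$ edges. For a face $F$ of this graph, let $n(F)$ be its number of corners at crossings. These numbers sum to $4N$, so Euler's formula gives
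\[
\sum_F\bigl(n(F)/4-\chi(F)\bigr)=2d-3 .
\]
At most two faces are incident with an end of $a$, and each contributes at least $n(F)/12-1$. Every other face has $n(F)$ even, and none is a disk with two corners. Call such a face a \emph{rectangle} if it is a disk with four corners. Rectangles contribute $0$, and the remaining faces contribute at least $n(F)/12$. So the faces that are not rectangles have fewer than $24d$ corners in total.

The $N-1$ segments of $a$ between consecutive crossings each have a left and a right side, and each side accounts for two corners. Thus at most $12d$ sides lie on faces that are not rectangles.

From a side lying on a rectangle, go across the rectangle to the opposite segment, and pass through to the other side of that segment. This defines a partial injective map on sides. Start from the left side of the $i$th segment, and iterate until the map is undefined or a left side is reached. By injectivity, one of the two happens, and different values of $i$ cannot get stuck at the same side. So a left side is reached for all but at most $12d$ values of $i$. Call these values \emph{good}.

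For good $i$, the rectangles visited lift to a strip between $\ell_i$ and $\ell_{i+1}$. The strip begins at $\tilde a$ and ends at a translate $h\tilde a$. On both lines, $h\tilde a$ is the nearest translate to the left of $\tilde a$ that crosses in the same direction as $\tilde a$. It crosses $\ell_i$ and immediately afterwards $\ell_{i+1}$. Hence $h^{-1}\ell_i=\ell_{i+m}$ and $h^{-1}\ell_{i+1}=\ell_{i+1+m}$ for some integer $m$.

It follows that $h$ and $m$ are constant along a run of good indices. Since $N>96g(12d+1)$, some run yields an interval $I$ of $96g$ indices satisfying (i) and~(ii). If $m<0$, replace $(h,m,I)$ by $(h^{-1},-m,I+m)$.
\end{proof}

\subsection{Ordering the meeting points}

The arc $a$ carries no cost information, so we need to transfer Lemma~\ref{lem:window} to paths of $\tilde D$. A simple path $T$ between two points of $\Gamma\tilde o$ separates $\Pi$. Let $\Left(T)$ be the set of faces of $\tilde D$ on its left.

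Choose a shortest path $U$ from $\tilde o$ to $\alpha\tilde o$, and a shortest path $U'$ back, each with an inclusion-minimal left set. This is possible because there are only finitely many shortest paths. The \emph{chord} of a translate $\gamma U$ is $\gamma\tilde a$, and the chord of $\gamma U'$ is $\gamma\tilde a$ reversed.

\begin{lem}\label{lem:nested}
Let $T_1,T_2$ be two translates of $U$, or two translates of $U'$. If the left side of the chord of $T_2$ is contained in that of $T_1$, then $\Left(T_2)\subseteq\Left(T_1)$.
\end{lem}

\begin{proof}
For a set $X$ of faces, let $\delta(X)$ be the set of arcs with a face of $X$ on their left and a face outside $X$ on their right. It satisfies flow conservation at all nodes outside $\Gamma\tilde o$. Its excess at the nodes of $\Gamma\tilde o$ depends only on which faces touching $\partial\Pi$ belong to $X$.

Put $X_j:=\Left(T_j)$, so that $\delta(X_j)=T_j$. By assumption, every face of $X_2$ touching $\partial\Pi$ belongs to $X_1$. So $\delta(X_1\cap X_2)$ is a unit flow between the ends of $T_2$, and $\delta(X_1\cup X_2)$ is one between the ends of $T_1$. Together they use no arc more often than $T_1$ and $T_2$ do. Hence both have minimum cost. As the arcs of $D$ have positive costs, both are shortest paths. The minimality of $X_2$ now gives $X_1\cap X_2=X_2$.
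\end{proof}

If a line $\ell$ crosses the chord of $T$, it separates the ends of $T$. Let $q(\ell,T)$ be the first node of $T$ that lies on $\ell$. Clearly $q(\gamma\ell,\gamma T)=\gamma q(\ell,T)$. Since the lines $\ell_i$ separate $\tilde o$ from $\alpha\tilde o$ in order,
\begin{equation}\label{eq:order}
\text{the nodes $q(\ell_i,U)$ appear on $U$ by increasing $i$, and the $q(\ell_i,U')$ on $U'$ by decreasing $i$.}
\end{equation}
The order along the lines is also the expected one.

\begin{lem}\label{lem:order}
Let $T_1,T_2$ be two translates of $U$, or two translates of $U'$. Suppose that a line $\ell$ crosses first the chord of $T_1$ and then the chord of $T_2$, in the same direction. Then $q(\ell,T_2)$ does not precede $q(\ell,T_1)$ on $\ell$.
\end{lem}

\begin{proof}
Say that $\ell$ crosses the chords from right to left. The other case is the mirror image, with Lemma~\ref{lem:nested} applied to $T_2,T_1$. The chords are disjoint, so the left side of the second lies in that of the first. By Lemma~\ref{lem:nested}, no edge of $T_2$ lies strictly to the right of $T_1$.

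Let $H$ be the closed side of $\ell$ containing the initial nodes of both paths. Let $W_j$ be the part of $T_j$ up to $q(\ell,T_j)$. The path $W_1$ divides $H$ into two parts. As for the chord of $T_1$, the left part contains the initial node of $T_2$, and the right part contains the portion of $\ell$ before $q(\ell,T_1)$.

If $W_2$ ended on that portion, it would have to leave an inner node of $W_1$ along an edge into the right part. This edge would lie strictly to the right of $T_1$, a contradiction.
\end{proof}

\subsection{The exchange}

Take $h,m,I$ from Lemma~\ref{lem:window}. Call $i\in I$ \emph{forward} if $\ell_i$ meets $\tilde a$ before $h\tilde a$, and \emph{backward} otherwise. Since $h\tilde a$ lies on one side of $\tilde a$, the type of $i$ is determined by the direction in which $\ell_i$ crosses $\tilde a$. So there are $48g$ indices of each type. By Lemma~\ref{lem:order} we can define directed, possibly trivial, subpaths of the lines by
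\[
P_i:=\begin{cases}
\ell_i\text{ from }q(\ell_i,U)\text{ to }q(\ell_i,hU)&\text{if $i$ is forward},\\
\ell_i\text{ from }q(\ell_i,hU')\text{ to }q(\ell_i,U')&\text{if $i$ is backward}.
\end{cases}
\]

\begin{lem}\label{lem:disjoint}
We have $m\ge1$. Moreover, there are a forward $i$ and a backward $j$ such that $P_i$ and $P_j$ together cross each edge of $G$ at most once, after projection to $\surf$.
\end{lem}

\begin{proof}
Consider a line and all translates of $\tilde a$ that cross it in a given direction. By Lemma~\ref{lem:order}, the corresponding translates of $U$ divide the line into arc-disjoint subpaths, one starting at each translate. By Lemma~\ref{lem:window}(ii), for forward $i$ the path $P_i$ is the subpath of $\ell_i$ that starts at $U$.

Suppose that $\gamma P_i$ and $P_{i'}$ share an arc, where $i,i'$ are forward and $\gamma\in\Gamma_0$. Then $\gamma\ell_i=\ell_{i'}$, and this line is crossed by $\gamma\tilde a$ and $\tilde a$ in the same direction. So the two subpaths start at the same translate, which gives $\gamma=1$ and $i=i'$.

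The cover $\Sigma_0$ has at most $8$ sheets over $\surf$. Therefore the forward paths together cross each edge of $G$ at most $8$ times. The same argument, with subpaths ending at translates of $U'$, applies to the backward paths.

Each $P_i$ projects to a walk that moves steadily around one of $C_1,\dots,C_r$. Call it \emph{long} if it uses every edge of that cycle. By Lemma~\ref{lem:few}, at most $16g$ paths of each type are long. Choose $32g$ paths of each type that are not long. If $m$ were $0$, each $P_i$ would join a node to its image under $h$ or $h^{-1}$, and would be long. So $m\ge1$.

Orient $C_1,\dots,C_r$ arbitrarily. If the projections of two chosen paths share an edge, then one contains the first edge of the other. So at most $8\cdot64g$ pairs of a forward and a backward chosen path share an edge. This is less than the number $(32g)^2$ of pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
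Take $i,j$ from Lemma~\ref{lem:disjoint}. Write $P:=P_i$, running from $p_1$ to $p_2$, and $P':=P_j$, running from $p_1'$ to $p_2'$. By Lemma~\ref{lem:window}(i),
\[
h^{-1}p_2=q(\ell_{i+m},U)\qquad\text{and}\qquad h^{-1}p_1'=q(\ell_{j+m},U').
\]
By~\eqref{eq:order}, $U$ has a subpath $Q$ from $p_1$ to $h^{-1}p_2$, and $U'$ has a subpath $Q'$ from $h^{-1}p_1'$ to $p_2'$.

\emph{A new round trip.} Follow $U$ to $p_1$, then $P$, then $hU$ to $h\alpha\tilde o$. Return along $hU'$ to $p_1'$, then along $P'$, then along $U'$ to $\tilde o$. The total cost is $\rt(\alpha)-c(Q)-c(Q')+c(P)+c(P')$. Since $\xi(h\alpha)=1$, this is at least $\rt(\alpha)$. Thus
\begin{equation}\label{eq:cheap}
c(Q)+c(Q')\le c(P)+c(P').
\end{equation}

\emph{A new solution.} The chain $Q-P$ leads from $p_2$ to $h^{-1}p_2$, and $Q'-P'$ leads from $h^{-1}p_1'$ to $p_1'$. Their images in $\hat\surf$ are $1$-cycles in the homology classes of $h^{-1}$ and $h$. Their sum is null-homologous, so by~\eqref{eq:null}
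\[
y':=y^*-\pi(P)-\pi(P')+\pi(Q)+\pi(Q')\in Y .
\]
By Lemma~\ref{lem:disjoint}, subtracting $\pi(P)+\pi(P')$ from $y^*$ only sets some entries to zero, and lowers the cost by exactly $c(P)+c(P')$. By~\eqref{eq:sub} and~\eqref{eq:cheap} we get $c(y')\le c(y^*)$. Hence $y'=y^*$ by uniqueness.

Let $Q_0$ consist of the arcs of $Q$ and $Q'$ that lie over edges that are not cut. As $y'=y^*$, we have $\pi(Q_0)=0$. So these arcs can be left out when applying~\eqref{eq:sub}, which gives $c(y')\le c(y^*)-c(Q_0)$. But $Q$ joins the node-disjoint lines $\ell_i$ and $\ell_{i+m}$, so $Q_0$ is not empty. Thus $c(y')<c(y^*)$, a contradiction.
\end{proof}

\section{Additional columns}\label{sec:columns}

We now prove Theorem~\ref{thm:ip}(ii), using part~(i) as an oracle. Convexity of the optimal value on residue classes was used in a similar way by Lassota and Ligthart~\cite{LL}, for matrices with two nonzeros per column. We have only a weaker property, convexity along lines, and we show that it is enough.

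\begin{lem}\label{lem:convex}
Let $A\in\{0,\pm1\}^{m\times n}$ have at most two nonzeros per row, and put $\varphi(b):=\max\{w^\intercal x\mid Ax\le b,\ x\in\Z^n\}$. If $b,\delta\in\Z^m$ and both values $\varphi(b\pm2\delta)$ are finite, then
\[
2\varphi(b)\ge\varphi(b-2\delta)+\varphi(b+2\delta).
\]
\end{lem}

\begin{proof}
For $t\in\Z$, let $\rho(t):=t/2$ if $t$ is even, and let $\rho(t)$ be the odd integer nearest to $t/2$ otherwise. Then $\rho(-t)=-\rho(t)$, $\rho(t+4)=\rho(t)+2$ and $\rho(t+1)-\rho(t)\in\{0,1\}$.

Let $x^\pm$ be optimal for $b\pm2\delta$, with slack vectors $s^\pm$, and put $u:=x^+-x^-$. Fix a row $e$, and let $t_1,t_2$ be the two terms of $(Au)(e)$, a missing term being $0$. Then $t_1+t_2=4\delta(e)+s^-(e)-s^+(e)$. Applying $\rho$ to each coordinate of $u$, we get
\[
(A\rho(u))(e)=\rho(t_1)-\rho(-t_2)=2\delta(e)+\theta,
\]
with $\theta$ between $0$ and $s^-(e)-s^+(e)$. For the right-hand side $b$, the points $x^-+\rho(u)$ and $x^+-\rho(u)$ have slacks $s^-(e)-\theta\ge0$ and $s^+(e)+\theta\ge0$ in row $e$. So both are feasible, and their sum is $x^-+x^+$.
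\end{proof}

The next lemma follows Lenstra's scheme~\cite{Lenstra}, with cuts derived from function values alone.

\begin{lem}\label{lem:zoom}
Let $Q\subseteq[-R,R]^p$ be a box with integer corners, where $R\ge2$ is an integer. Let $F\colon Q\cap\Z^p\to\Z$ satisfy $2F(\frac{x+y}2)\le F(x)+F(y)$ whenever $x,y,\frac{x+y}2\in Q\cap\Z^p$. Then $F$ can be minimized with $f(p)(\log R)^{O(1)}$ evaluations and bit operations, apart from arithmetic on the values of $F$.
\end{lem}

\begin{proof}
By scaling $F$ and adding a linear function, we make it injective. By hypothesis, $F$ is convex on the integer points of every line. We allow $Q$ to be any polytope inside the initial box, and shrink it while keeping its minimizer $x^*$.

Let $K:=\conv(Q\cap\Z^p)$ and $r:=\dim K$. By Theorem~\ref{thm:milp} we can optimize over $K$, so we may assume $r\ge1$. Find affinely independent integer points $v_0,\dots,v_r\in K$. Use coordinates on the affine hull of $K$ in which they are $0,e_1,\dots,e_r$. While some integer point of $K$ has $i$th coordinate larger than $2$ in absolute value, substitute it for $v_i$. Each substitution doubles the volume of the simplex, so we soon have $K\subseteq[-2,2]^r$.

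Let $\Omega$ be the lattice of integer points of the affine hull, in these coordinates. Compute an LLL-reduced basis $b_1,\dots,b_r$ of $\Omega$~\cite{LLL}. Then $\|b_i\|\le2^r$, and $b_i$ has distance at least $2^{-r^2}\|b_i\|$ from the span of the other basis vectors. Below, $\eta>0$ is a small constant and $M$ is a large integer, chosen in this order and depending only on $r$.

If $\|b_i\|>\eta/(2M)$ for some $i$, then a bounded number of hyperplanes parallel to the other basis vectors cover $K\cap\Omega$. We recurse on each of them.

Otherwise, choose multiples $s_i$ of $M$ with $\eta/2\le\|s_ib_i\|\le\eta$. Call the lattice generated by the $s_ib_i$ the \emph{grid}. In this basis, the grid points of $K$ have coordinates bounded in terms of $r$ and $\eta$. We evaluate $F$ on all of them, and claim:
\begin{equation}\label{eq:grid}
\text{if $y$ is a grid point in the convex hull of grid points $z_j\in K$, then $F(y)\le\max_jF(z_j)$.}
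\end{equation}
Indeed, by Carath\'eodory's theorem and Cramer's rule, $y=\sum_ja_jz_j/\sum_ja_j$ for non-negative integers $a_j$ whose sum is at most some $J=J(r,\eta)$. With $M:=J!$, all partial weighted averages lie in $\Omega$. Each lies on the segment from the previous one to the next $z_j$, which proves~\eqref{eq:grid}.

A \emph{block} is a translate of $\{\sum_i\lambda_is_ib_i\mid0\le\lambda_i\le2\}$ by a grid point that is contained in $K$. Its \emph{value} is the maximum of $F$ over its corners. By convexity in the directions $b_i$, the value bounds $F$ on all points of $\Omega$ in the block. Blocks exist when $\eta$ is small, as $K$ contains the standard simplex. Let $T$ be a block of least value $\mu$. Let $Z$ be the set of grid points of $K$ with $F\le\mu$, and put $K':=\conv(2Z-T)$.

First, $x^*\in K'$. The set $(x^*+T)/2$ contains a grid point $y$, and $2y-x^*\in T\cap\Omega$. So $F(y)\le(F(x^*)+\mu)/2\le\mu$, that is, $y\in Z$.

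Second, $K'$ is thin. By~\eqref{eq:grid}, every block inside $\conv Z$ has value exactly $\mu$, and so contains the unique point where $F=\mu$. Thus $\conv Z$ contains no two disjoint blocks, and hence no ball of radius $7r\eta$. Its width is therefore $O_r(\eta)$, and so is that of $K'$. For small $\eta$, the volume of $K\cap K'$ is at most half that of $K$. Replace $Q$ by $Q\cap K'$ and repeat.

Measured with respect to $\Omega$, the volume of $K$ lies between $1/r!$ and $(2R)^r$. So after $O_p(\log R)$ rounds we branch or the dimension drops. All added constraints are determined by integer vectors with entries $O_p(R)$, so their coefficients have $O_p(\log R)$ bits. The recursion has depth at most $p$ and degree bounded in terms of $p$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ip}(ii)]
As before, we may assume that the relaxation has a finite optimum. We also scale the objective to be integral. If there is a feasible solution, then there is an optimal one in $[-R,R]^{n+p}$ with $\log R$ polynomial in $L$~\cite[Section 17.1]{Sch}. Add these bounds.

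We turn the original rows into penalties. Write a row as $t_1+t_2\le\beta(x')$, where each $t_i$ is $\pm x(v)$ or $0$, and $\beta$ is affine with integer coefficients. Replace it by
\[
t_1+t\le\beta(x'),\qquad t\le t_2,
\]
where $t$ is a new integer variable, and subtract $M(t_2-t)$ from the objective. Here $M$ exceeds the range of the old objective on the box. For the best choice of $t$, the quantity $t_2-t$ is the violation of the row. So the new program decides feasibility of the old one and solves it.

In $G(A)$, this subdivides edges while preserving parities, and adds pendant or isolated nodes. Thus $g$ and $k$ are unchanged. For every integer $x'$ in the box, the new program has a finite optimum $-F(x')$, which part~(i) computes. By Lemma~\ref{lem:convex}, $F$ satisfies the midpoint inequality on each of the $2^p$ cosets of $2\Z^p$. Apply Lemma~\ref{lem:zoom} to each coset.
\end{proof}

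\begin{proof}[Proof of Corollary~\ref{cor:delta}]
By~\cite[Section 3]{FJWY}, we can find in polynomial time a set of at most $\log_2\Delta$ columns such that every row with an entry outside $\{0,\pm1\}$ has a nonzero in one of them. Let $x'$ be the corresponding variables. Enumerate their residues modulo $\Delta!$, and write $x'=x_0+\Delta!\,x''$.

A row with a remaining entry $a\notin\{0,\pm1\}$ has no other nonzero outside $x''$, and $|a|\le\Delta$. We divide it by $|a|$ and round its right-hand side down. The program now has the form of Theorem~\ref{thm:ip}, with $p\le\log_2\Delta$.

A family of $j$ node-disjoint odd cycles in the remaining graph gives a subdeterminant $\pm2^j$. So we can take $k=\lfloor\log_2\Delta\rfloor$ for any embedding, and Mohar's algorithm~\cite{Mohar} finds an embedding of least Euler genus in fixed-parameter time.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AWZ} S. Artmann, R. Weismantel, R. Zenklusen. A strongly polynomial algorithm for bimodular integer linear programming. STOC 2017.
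\bibitem{Benois} M. Benois. Parties rationnelles du groupe libre. \emph{C. R. Acad. Sci. Paris} 269, 1969.
\bibitem{CEFN} E. Chambers, J. Erickson, K. Fox, A. Nayyeri. Minimum cuts in surface graphs. arXiv:1910.04278.
\bibitem{CEN} E. Chambers, J. Erickson, A. Nayyeri. Homology flows, cohomology cuts. \emph{SIAM J. Comput.} 41, 2012.
\bibitem{Choi} M. Choi, M. Gorsky, G. Kim, C. McFarland, S. Wiederrecht. Odd-cycle-packing-treewidth: on the maximum independent set problem in odd-minor-free graph classes. ICALP 2026. arXiv:2511.10019.
\bibitem{CFHJW} M. Conforti, S. Fiorini, T. Huynh, G. Joret, S. Weltge. The stable set problem in graphs with bounded genus and bounded odd cycle packing number. SODA 2020. arXiv:1908.06300.
\bibitem{Dadush} D. Dadush. \emph{Integer programming, lattice algorithms, and deterministic volume estimation}. PhD thesis, Georgia Institute of Technology, 2012.
\bibitem{FM} B. Farb, D. Margalit. \emph{A Primer on Mapping Class Groups}. Princeton University Press, 2012.
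\bibitem{FJWY} S. Fiorini, G. Joret, S. Weltge, Y. Yuditsky. Integer programs with bounded subdeterminants and two nonzeros per row. \emph{J. ACM} 72, 2025. arXiv:2106.05947.
\bibitem{FKM} S. Fiorini, S. Kober, C. McFarland. Odd faces as a parameter for maximum independent set in embedded graphs. To appear in SODA 2027. arXiv:2611.21256.
\bibitem{GKS} J. Grossman, D. Kulkarni, I. Schochetman. On the minors of an incidence matrix and its Smith normal form. \emph{Linear Algebra Appl.} 218, 1995.
\bibitem{HMNT} D. Hochbaum, N. Megiddo, J. Naor, A. Tamir. Tight bounds and 2-approximation algorithms for integer programs with two variables per inequality. \emph{Math. Program.} 62, 1993.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.
\bibitem{Kannan} R. Kannan. Minkowski's convex body theorem and integer programming. \emph{Math. Oper. Res.} 12, 1987.
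\bibitem{Knuth} D. Knuth. A generalization of Dijkstra's algorithm. \emph{Inform. Process. Lett.} 6, 1977.
\bibitem{LL} A. Lassota, K. Ligthart. Parameterized algorithms for matching integer programs with additional rows and columns. ICALP 2025.
\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, L. Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math. Ann.} 261, 1982.
\bibitem{Lenstra} H. W. Lenstra. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.
\bibitem{Mohar} B. Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. \emph{SIAM J. Discrete Math.} 12, 1999.
\bibitem{MT} B. Mohar, C. Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.
\bibitem{MSW} S. Morell, I. Seidel, S. Weltge. Minimum-cost integer circulations in given homology classes. SODA 2021. arXiv:1911.10912.
\bibitem{dP} J. C. de Pina. \emph{Applications of shortest path methods}. PhD thesis, University of Amsterdam, 1995.
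\bibitem{STV} N. Schlomberg, H. Thiele, J. Vygen. Packing cycles in planar and bounded-genus graphs. arXiv:2207.00450.
\bibitem{Sch} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\end{thebibliography}

\end{document}
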